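\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Col}{\mathcal C}
\newcommand{\vh}{\vec h}
\newcommand{\dhat}{\widehat\delta}
\newcommand{\ksys}{\kappa^{\rm sys}}
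\newcommand{\Ninc}{N^{\rm inc}}

\begin{document}

\title[Counting surfaces of fixed genus in products]{Counting surfaces of fixed genus by area in products of negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count, by least area, the conjugacy classes of genus $g$ surface subgroups in the fundamental group of a product of $n\geq 2$ closed negatively curved manifolds. If there is at least one such subgroup, we show that the number of classes of area at most $A$ is $e^{\kappa A}$ up to polynomial factors, and we compute $\kappa>0$ in terms of the entropies of the factors and of lengths of closed geodesics. For hyperbolic surfaces of genus $g$ the rate is $\sqrt{n-1}$ divided by the smallest systole, and it does not change if all incompressible surfaces are counted. We also describe the typical class. The exponential growth contrasts with the polynomial growth found by Lowe--Marques--Neves for minimal Lagrangians.
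\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a closed connected oriented surface $\Sigma$ of genus $g\geq 2$, with fundamental group $\Gamma$, and a closed Riemannian manifold $M$ of non-positive sectional curvature. By a \emph{class} we mean a homotopy class of maps $f\colon\Sigma\to M$, considered up to precomposition with homeomorphisms of $\Sigma$. Its \emph{area} is the infimum of the areas of its smooth representatives. A class is \emph{injective} if $f_*\colon\Gamma\to\pi_1(M)$ is injective, and \emph{incompressible} if the kernel of $f_*$ contains no essential simple closed curve. Injective classes correspond bijectively to conjugacy classes of subgroups of $\pi_1(M)$ isomorphic to $\Gamma$.

Schoen--Yau \cite{SY79} and Sacks--Uhlenbeck \cite{SU} showed that an incompressible class contains a branched minimal immersion of least area. The functions
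\begin{align*}
N_g(A)&:=\#\{\text{injective classes of area at most }A\},\\
\Ninc_g(A)&:=\#\{\text{incompressible classes of area at most }A\}
\end{align*}
thus count homotopy classes of least area surfaces. They are two-dimensional analogues of the counting function for closed geodesics.

If $M$ is negatively curved, then $N_g$ is bounded, by work of Thurston \cite{Thu} and Gromov \cite{Gro}. Counting problems in this setting therefore let the genus grow: this is the case in the work of Masters \cite{Mas} and Kahn--Markovi\'c \cite{KM} on surface subgroups of hyperbolic $3$-manifold groups, and in the work of Calegari--Marques--Neves \cite{CMN} on counting minimal surfaces by area.

In higher rank a single genus can carry infinitely many classes. Lowe--Marques--Neves \cite{LMN} recently counted the minimal \emph{Lagrangians} of fixed genus in a product of two hyperbolic surfaces, and found polynomial growth in the area, with a constant expressed through Mirzakhani's function. The Lagrangian condition is restrictive, and their theorem leaves open the count of all least area surfaces: how fast does $N_g$ grow, which invariants of $M$ govern its growth, and what does a typical class look like? To our knowledge the order of growth was not known even for a product of two surfaces.

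We answer these questions for every Riemannian product
\[M=M_1\times\dots\times M_n,\qquad n\geq 2,\]
of closed connected manifolds of negative sectional curvature and of dimension at least two. We write $f=(f_1,\dots,f_n)$ for a map into $M$, we denote by $\delta_i$ the volume entropy of $M_i$, and we set
\[\dhat_k:=\Big(\sum_{i\neq k}\delta_i^2\Big)^{1/2}.\]
The other invariant we need is the \emph{genus $g$ systole} $s_g(M_k)$. It is the least length of a closed geodesic freely homotopic to $u(\alpha)$, where $u\colon\Sigma\to M_k$ is $\pi_1$-injective and $\alpha$ is an essential simple closed curve; we set $s_g(M_k)=\infty$ if there is no such $u$. Injective classes in $M$ exist precisely when one of these numbers is finite (Lemma~\ref{l.onefactor}).

\begin{Theorem}\label{t.main}
Assume that $\pi_1(M)$ contains a subgroup isomorphic to $\Gamma$, and let
\[\kappa_g:=\max_{1\leq k\leq n}\ \frac{\dhat_k}{s_g(M_k)}.\]
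There is a constant $C$ such that, for all sufficiently large $A$,
\[C^{-1}A^{1-n}\,e^{\kappa_gA}\ \leq\ N_g(A)\ \leq\ A^{C}e^{\kappa_gA}.\]
\end{Theorem}

The classes that give the lower bound contain a long flat cylinder. Its cross-section is a closed geodesic of length $s_g(M_k)$ in one factor, and its axis is a geodesic in the product of the other factors. Our second result shows that the topology of almost every class is of this kind. We say that a map \emph{kills} a closed curve if it sends it to a null-homotopic curve.

\begin{Theorem}\label{t.typical}
Under the hypothesis of Theorem~\ref{t.main} there is $\eta>0$ such that all but a proportion $O(e^{-\eta A})$ of the injective classes of area at most $A$ have the following properties, for some index $k$ with $\dhat_k/s_g(M_k)=\kappa_g$:
\begin{enumerate}
\item the map $f_k$ is $\pi_1$-injective;
\item each $f_i$ with $i\neq k$ kills a simple closed curve whose image under $f_k$ is homotopic to a closed geodesic of length exactly $s_g(M_k)$.
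\end{enumerate}
\end{Theorem}

\medskip

We next consider incompressible classes, for which it can happen that no factor is $\pi_1$-injective. Here the relevant invariant is the usual systole $\sys(M_k)$, the length of a shortest closed geodesic.

\begin{Theorem}\label{t.inc}
Let $\ksys:=\max_k\dhat_k/\sys(M_k)$. There is a constant $C$ such that $\Ninc_g(A)\leq A^Ce^{\ksys A}$ for all $A\geq 2$.
\end{Theorem}

For products of hyperbolic surfaces the rates become explicit, and the bound of Theorem~\ref{t.inc} is attained.

\begin{Corollary}\label{c.surfaces}
Let $M=S_1\times\dots\times S_n$, where $S_k$ is a closed oriented hyperbolic surface of genus $g_k$, and let $K$ be the set of indices $k$ such that $g_k-1$ divides $g-1$. If $K$ is empty, then $N_g\equiv 0$. Otherwise
\[\log N_g(A)=\frac{\sqrt{n-1}}{\min_{k\in K}\sys(S_k)}\,A+O(\log A).\]
If $K$ contains the index of a factor of smallest systole, the same formula holds for $\Ninc_g$.
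\end{Corollary}

We do not determine the power of $A$ in Theorem~\ref{t.main}, nor the exact growth rate of $\Ninc_g$ for arbitrary factors.

\medskip

The main work lies in the upper bounds. Using the domination theorem of Deroin--Tholozan \cite{DT}, we replace a class by an $n$-tuple of hyperbolic metrics $(h_1,\dots,h_n)$ on $\Sigma$ for which each $f_i$ is $1$-Lipschitz, and such that the area of $h_1+\dots+h_n$ exceeds the area of the class by a bounded amount. Up to polynomially many choices, a class is then determined by the paths along which the maps $f_i$ send the thin collars of the metrics $h_i$. Reading off a homotopy class from a cell decomposition of bounded complexity is an idea of Thurston, also used in \cite{Mas,KM}; there the surface is thick, whereas here all the exponential growth comes from the thin part. The sharp constant results from a length--area inequality that bounds the widths of the collars of all the metrics simultaneously (Proposition~\ref{p.width}).

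\medskip

\textbf{Structure of the paper:}
In \S\ref{s.prelim} we gather the counting results in negative curvature and the facts on hyperbolic surfaces that we use. We associate dominating metrics to a class in \S\ref{s.dom}, and we bound the widths of their collars in terms of the area in \S\ref{s.width}. In \S\ref{s.upper} we count the classes with given widths, which proves Theorem~\ref{t.inc} and the upper bound in Theorem~\ref{t.main}. The lower bound is established in \S\ref{s.lower}, where we also deduce Theorem~\ref{t.typical} and Corollary~\ref{c.surfaces}.

\section{Closed geodesics, collars and cell decompositions}\label{s.prelim}

This section fixes the notation and recalls classical material. We denote by $m_i$ the metric of $M_i$. Multiplying all the $m_i$ by $b^2$ multiplies areas by $b^2$ and divides $\kappa_g$ and $\ksys$ by $b^2$. We may therefore assume, and we do, that every $M_i$ has sectional curvature at most $-1$.

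The letter $C$ stands for a positive constant that depends only on $g$ and $M$ and may change from line to line. A \emph{simple curve} is an isotopy class of essential simple closed curves on $\Sigma$. For a metric $h$ on $\Sigma$, we write $\ell_h(\gamma)$ for the least length of a representative of $\gamma$.

\subsection{Counting in negative curvature}
Let $N$ be one of the factors, $X$ its universal cover, $G$ its fundamental group and $\delta>0$ its volume entropy, and fix $o\in X$. The first two statements below are due to Margulis \cite{Mar}. The third is a special case of the counting theorem for common perpendiculars of Parkkonen--Paulin \cite{PP}.

\begin{Theorem}\label{t.count}
As $L\to\infty$:
\begin{enumerate}
\item the number of $w\in G$ with $d(o,wo)\leq L$ is asymptotic to a positive multiple of $e^{\delta L}$;
\item the number of oriented closed geodesics in $N$ of length at most $L$ is asymptotic to $e^{\delta L}/(\delta L)$;
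\item if $\Lambda\subset X$ is the axis of a non-trivial element of $G$, the number of $G$-orbits of ordered pairs of disjoint translates of $\Lambda$ at distance at most $L$ is asymptotic to a positive multiple of $e^{\delta L}$.
\end{enumerate}
\end{Theorem}

In particular the set of lengths of closed geodesics of $N$ is closed and discrete, so the minimum defining $s_g(N)$ is attained when it is finite.

\subsection{Collars}\label{ss.collars}
For the results quoted in this subsection and the next, see \cite[Chapters 2--5]{Bus}. Let $h$ be a hyperbolic metric on $\Sigma$. By the collar theorem, a simple closed geodesic of length $\ell$ has an embedded neighborhood of radius $\arsinh(1/\sinh(\ell/2))$, and disjoint simple closed geodesics have disjoint such neighborhoods. In it the metric reads
\[dr^2+\ell^2\cosh^2(r)\,d\theta^2,\qquad\theta\in\R/\Z,\]
and its boundary curves have length greater than $2$. By Bers' theorem there is $B=B(g)$ such that $(\Sigma,h)$ has a pants decomposition by geodesics of length at most $B$.

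We fix once and for all $\varepsilon\in(0,1)$ so small that
\begin{equation}\label{e.eps}
\arsinh\frac1{\sinh(\varepsilon/2)}>B\quad\text{and}\quad\varepsilon<\sys(M_i)<\log\frac1\varepsilon\ \text{ for all }i.
\end{equation}
A simple closed geodesic is \emph{short} if its length is less than $\varepsilon$. By the first condition, short geodesics belong to every pants decomposition given by Bers' theorem. In particular they are disjoint, and there are at most $3g-3$ of them.

\begin{Definition}
The \emph{collar} of a short geodesic $\alpha$ of length $\ell$ is the annulus $\Col(\alpha):=\{\ell\cosh r\leq\varepsilon\}$, and its \emph{width} is $w(\alpha):=2\arcosh(\varepsilon/\ell)$. We denote by $\Col(h)$ the union of the collars of $h$, and by $W(h)$ the sum of their widths.
\end{Definition}

\begin{Lemma}\label{l.outside}
Let $u\colon(\Sigma,h)\to M_k$ be $1$-Lipschitz.
\begin{enumerate}
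\item The map $u$ kills every short geodesic of $h$.
\item If $u$ does not kill a smooth closed curve $\gamma$, then the part of $\gamma$ outside $\Col(h)$ has $h$-length at least $\sys(M_k)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assertion (1) holds because $\varepsilon<\sys(M_k)$, and (2) is clear if $\gamma$ does not meet $\Col(h)$. Suppose that $\gamma$ meets $\Col(\beta)$, where $\beta$ has length $\ell<\varepsilon$. By (1), the curve $\gamma$ is not contained in the larger annulus $\{\ell\cosh r\leq 1\}$ around $\beta$. Hence it crosses a component of $\{\varepsilon<\ell\cosh r\leq 1\}$. This region is disjoint from $\Col(h)$, and its components have width
\[\arcosh(1/\ell)-\arcosh(\varepsilon/\ell)\geq\log(1/\varepsilon)>\sys(M_k).\qedhere\]
\end{proof}

\subsection{Models for hyperbolic surfaces}
We now describe all hyperbolic metrics on $\Sigma$ by finitely many combinatorial objects.

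\begin{Definition}
A \emph{model} is a cell decomposition of $\Sigma$ together with a possibly empty family of disjoint annular subcomplexes whose cores are essential and pairwise non-isotopic. We require each annulus to have exactly one edge not contained in its boundary, its \emph{crossing edge}.
\end{Definition}

\begin{Lemma}\label{l.models}
There are a constant $D$ and a finite list of models with the following property. For every hyperbolic metric $h$ there are a model in the list and a homeomorphism $\varphi$ of $\Sigma$ such that:
\begin{enumerate}
\item $\varphi$ maps the annuli of the model onto the collars of $h$;
\item the crossing edge corresponding to $\Col(\alpha)$ is mapped to a path of length at most $w(\alpha)+D$;
\item every other edge is mapped to a path of length at most $D$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose a pants decomposition by geodesics of length at most $B$, and cut each pair of pants into two right-angled hexagons along its three seams. If the boundary lengths are $a,b,c$, the seam joining the first two boundary components has length $d$ given by
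\[\cosh d=\frac{\cosh(c/2)+\cosh(a/2)\cosh(b/2)}{\sinh(a/2)\sinh(b/2)},\]
so that $d\leq\log(1/a)+\log(1/b)+C$. A seam meets the collars only in the radial segments issuing from its endpoints on short geodesics. If $a<\varepsilon$, the corresponding segment has length $\arcosh(\varepsilon/a)\geq\log(\varepsilon/a)$. After removing these segments, every seam therefore has length at most $2\log(1/\varepsilon)+C$.

Take as vertices the endpoints of the truncated seams. Take as edges the truncated seams, and the arcs into which the vertices divide the boundary curves of the collars and the pants curves that are not short. Finally add in each collar $\Col(\alpha)$ one edge of length at most $w(\alpha)+\varepsilon$ joining its two boundary components. The complementary regions are truncated hexagons and collars cut open, so we obtain a model. Its number of cells is bounded in terms of $g$, hence it belongs to one of finitely many homeomorphism types.
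\end{proof}

We attach two systems of curves to this list. First, we fix a finite family $\mu$ of simple curves that fills $\Sigma$. Its total intersection number $i(\cdot,\mu)$ is a continuous homogeneous function on the space of measured laminations, positive away from the origin. Simple curves are integral points in finitely many train track charts of dimension $6g-6$ \cite{PH}, so for $L\geq 1$
\begin{equation}\label{e.simple}
\#\{\gamma\text{ simple}:\ i(\gamma,\mu)\leq L\}\leq CL^{6g-6}.
\end{equation}

Second, for each model in the list we fix a finite ordered family $\nu$ of simple curves. It consists of the cores of the annuli and of a filling family in each complementary component that is not a pair of pants. Every curve of $\nu$ is homotopic to an edge loop that uses no crossing edge.

\begin{Lemma}\label{l.stab}
The group $T$ generated by the Dehn twists along the cores of the annuli has finite index in the group of all mapping classes that fix every curve of $\nu$.
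\end{Lemma}

\begin{proof}
A subgroup of finite index preserves the orientation of $\Sigma$ and the sides of each core. It maps to the product of the mapping class groups of the complementary components, regarded as punctured surfaces. The image is finite, because a pair of pants has finite mapping class group and a filling family has finite stabilizer. The kernel is $T$ by \cite[Proposition 3.20]{FM}.
\end{proof}

\section{Hyperbolic metrics dominating a class}\label{s.dom}

In this section we show that the area of a class is, up to an additive constant, at least the area of a sum of $n$ hyperbolic metrics.

\subsection{Harmonic maps and domination}
Let $Z$ be a complex structure on $\Sigma$, and let $\sigma|dz|^2$ be the conformal hyperbolic metric, with area form $dA$. A smooth positive semidefinite quadratic form $m$ on $T\Sigma$ can be written as
\[m=e\,\sigma|dz|^2+\phi\,dz^2+\bar\phi\,d\bar z^2.\]
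Put $p:=|\phi|/\sigma$. Then $e\geq 2p$, and the area form of $m$ is $\sqrt{e^2-4p^2}\,dA$. With $E(m):=\int e\,dA$ it follows that
\begin{equation}\label{e.energy}
\max\Big(\Area(m),\,2\!\int p\,dA\Big)\ \leq\ E(m)\ \leq\ \Area(m)+2\!\int p\,dA.
\end{equation}
If $m$ is the pullback of a metric by a map, then $E(m)$ is the energy of the map and $\phi\,dz^2$ is its Hopf differential.

By Eells--Sampson \cite{ES}, every map $\Sigma\to M_i$ is homotopic to a smooth harmonic map of no larger energy, and the Hopf differential of a harmonic map is holomorphic. By Hitchin \cite{Hit} and Wolf \cite{Wol}, every holomorphic quadratic differential on $Z$ is the Hopf differential of the identity $Z\to(\Sigma,h)$ for a hyperbolic metric $h$ that makes the identity harmonic. The next lemma is the key step in the domination theorem of Deroin--Tholozan \cite{DT}. We include their argument, since we need the pointwise statement.

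\begin{Lemma}\label{l.DT}
Let $u\colon Z\to M_i$ be harmonic, and let $h$ be a hyperbolic metric for which the identity is harmonic with the same Hopf differential as $u$. Then $u^*m_i\leq h$.
\end{Lemma}

\begin{proof}
Let $e$ and $e'$ be the functions associated with $u^*m_i$ and $h$. Define $H\geq L\geq 0$ by $H+L=e$ and $HL=p^2$, and define $H'>L'$ from $e'$ in the same way.

Consider the open set where $H>L$, which is the set where $u$ is an immersion. There the second fundamental form of $u$ has zero trace with respect to the conformal structure $Z$. By the Gauss equation, the curvature $K$ of $u^*m_i$ is at most $-1$. The identity from $Z$ to $u^*m_i$ is harmonic on this set, and the Bochner formula \cite{SY78} gives
\[\Delta\log H=-2K(H-L)-2\geq 2(H-L)-2.\]
Likewise $\Delta\log H'=2(H'-L')-2$ on all of $\Sigma$.

Suppose that the continuous function $H/H'$ has a maximum greater than $1$. At a maximum point we have $H>H'>L'\geq L$. Thus $u$ is an immersion near this point, and
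\[\Delta\log(H/H')\geq 2(H-H')+2(L'-L)>0,\]
which is absurd. Hence $p\leq H\leq H'$ everywhere. As $t\mapsto t+p^2/t$ is increasing for $t\geq p$, we get $e\leq e'$. Therefore $h-u^*m_i=(e'-e)\sigma|dz|^2\geq 0$.
\end{proof}

\subsection{Dominating tuples}

\begin{Definition}
An $n$-tuple $\vh=(h_1,\dots,h_n)$ of hyperbolic metrics on $\Sigma$ \emph{dominates} a smooth map $f\colon\Sigma\to M$ if $f_i^*m_i\leq h_i$ for every $i$. We write $\Area(\vh)$ for the area of the Riemannian metric $h_1+\dots+h_n$.
\end{Definition}

Note that the $h_i$ are actual metrics, and not isotopy classes of metrics.

\begin{Proposition}\label{p.dom}
Let $A_0:=1+4\pi n(g-1)$. Every class of area at most $A$ has a smooth representative that is dominated by a tuple $\vh$ with $\Area(\vh)\leq A+A_0$.
\end{Proposition}

\begin{proof}
Choose a smooth representative $f$ of area less than $A+1$. Adding a small Riemannian metric to $\sum_if_i^*m_i$, we obtain a Riemannian metric $m$ of area at most $A+1$. For the complex structure $Z$ of $m$ we have
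\[\sum_iE(f_i^*m_i)\leq E(m)=\Area(m)\leq A+1.\]
This bound persists when we replace each $f_i$ by a harmonic map on $Z$. Let $h_i$ be the hyperbolic metric with the same Hopf differential as $f_i$. By Lemma~\ref{l.DT}, the tuple $\vh$ dominates $f$. Applying \eqref{e.energy} to $h_i$ and to $f_i^*m_i$, which have the same function $p$, we find
\[E(h_i)\leq 4\pi(g-1)+E(f_i^*m_i).\]
Hence $\Area(\vh)\leq E(\sum_ih_i)=\sum_iE(h_i)\leq A+A_0$.
\end{proof}

\section{The area bounds the widths of the collars}\label{s.width}

We now prove the inequality from which the exponents in our theorems arise. The collars of the different metrics $h_i$ may overlap in an arbitrary way. We handle this by a pointwise estimate in \S\ref{ss.pointwise}, which we integrate in \S\ref{ss.lengtharea}.

\subsection{A pointwise inequality}\label{ss.pointwise}

\begin{Lemma}\label{l.linear}
Let $V$ be an oriented Euclidean plane and $J$ the rotation by a right angle. Let $(v_i)_{i\in I}$ be a finite family of vectors, and $q$ a positive semidefinite quadratic form such that
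\[q(\xi)+\sum_{i\in I}\langle v_i,\xi\rangle^2\leq|\xi|^2\qquad\text{for all }\xi\in V.\]
Then $\sum_{i\in I}q(Jv_i)\leq 1$.
\end{Lemma}

\begin{proof}
The symmetric operator $Q=\sum_i\langle v_i,\cdot\rangle v_i$ has eigenvalues $x,y\in[0,1]$. By the hypothesis and the Cauchy--Binet formula,
\[\sum_iq(Jv_i)\leq\sum_i|v_i|^2-\sum_{i,l}\langle v_l,Jv_i\rangle^2=\tr Q-2\det Q.\]
The right hand side equals $x(1-y)+y(1-x)$, which is at most $(1-y)+y=1$.
\end{proof}

\subsection{The length--area inequality}\label{ss.lengtharea}

\begin{Definition}\label{d.kappa}
Let $f\colon\Sigma\to M$ be a map such that $f_k$ is $\pi_1$-injective. For $i\neq k$, let $s_{k,i}(f)$ be the least length of a closed geodesic homotopic to $f_k(\alpha)$, where $\alpha$ ranges over the simple curves killed by $f_i$. If there is no such curve we put $s_{k,i}(f)=\infty$. We set
\[\kappa_k(f):=\Big(\sum_{i\neq k}\frac{\delta_i^2}{s_{k,i}(f)^2}\Big)^{1/2}.\]
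\end{Definition}

This number depends only on the class of $f$. Since $s_{k,i}(f)\geq s_g(M_k)\geq\sys(M_k)$, we have
\begin{equation}\label{e.kappas}
\kappa_k(f)\leq\frac{\dhat_k}{s_g(M_k)}\leq\kappa_g\leq\ksys.
\end{equation}

\begin{Proposition}\label{p.width}
Let $f$ be a smooth map dominated by $\vh$.
\begin{enumerate}
\item If $f$ is incompressible, then $\sum_i\delta_iW(h_i)\leq\ksys\Area(\vh)$.
\item If $f_k$ is $\pi_1$-injective, then $\sum_i\delta_iW(h_i)\leq\kappa_k(f)\Area(\vh)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Set $h=h_1+\dots+h_n$. On $\Col(h_i)$ let $r_i$ be the signed $h_i$-distance to the core of the collar, and let $v_i$ be the gradient of $r_i$ for the metric $h$. For $x\in\Sigma$ put
\[I(x):=\{i:\ x\in\Col(h_i)\},\qquad q_x:=\sum_{l\notin I(x)}(h_l)_x.\]
Since $h_i\geq dr_i^2$ on $\Col(h_i)$, we have $q_x+\sum_{i\in I(x)}dr_i^2\leq h_x$. Denoting by $J$ the rotation by a right angle for $h$, we deduce from Lemma~\ref{l.linear} that
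\begin{equation}\label{e.pointwise}
\sum_{i\in I(x)}q_x(Jv_i)\leq 1\qquad\text{for every }x\in\Sigma.
\end{equation}

The level curves $\gamma_{\alpha,r}$ of $r_i$ in a collar $\Col(\alpha)$ of $h_i$ are isotopic to $\alpha$, so they are killed by $f_i$ by Lemma~\ref{l.outside}(1). The vector $Jv_i$ is tangent to them and has $h$-norm $|dr_i|_h$. For every Borel field $q'$ of positive semidefinite quadratic forms, the coarea formula thus gives
\begin{equation}\label{e.coarea}
\int_{\Col(h_i)}\sqrt{q'(Jv_i)}\,dA_h=\sum_\alpha\int_{-w(\alpha)/2}^{w(\alpha)/2}\length_{q'}(\gamma_{\alpha,r})\,dr,
\end{equation}
where the sum is over the short geodesics of $h_i$.

We begin with (2). As $f_k$ kills no simple curve, $h_k$ has no collar. Hence $W(h_k)=0$ and $q\geq h_k\geq f_k^*m_k$. For $i\neq k$, every level curve of $r_i$ therefore has $q$-length at least $s_{k,i}(f)$; in particular $s_{k,i}(f)$ is finite whenever $h_i$ has a collar. By \eqref{e.coarea} with $q'=q$,
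\[\sum_i\delta_iW(h_i)\leq\int_\Sigma\ \sum_{i\in I(x)}\frac{\delta_i}{s_{k,i}(f)}\sqrt{q_x(Jv_i)}\ dA_h(x).\]
By the Cauchy--Schwarz inequality and \eqref{e.pointwise}, the integrand is at most $\kappa_k(f)$.

To prove (1) we use the field
\[q'_x:=\sum_{l\notin I(x)}\frac{(h_l)_x}{\sys(M_l)^2}.\]
Since $f$ is incompressible, for each level curve $\gamma$ there is an index $l$ such that $f_l$ does not kill $\gamma$. Outside $\Col(h_l)$ we have $q'\geq h_l/\sys(M_l)^2$, so $\length_{q'}(\gamma)\geq 1$ by Lemma~\ref{l.outside}(2). Now \eqref{e.coarea} gives
\[\sum_i\delta_iW(h_i)\leq\int_\Sigma\ \sum_{i\in I(x)}\delta_i\sqrt{q'_x(Jv_i)}\ dA_h(x).\]
If $I(x)$ contains all the indices, then $q'_x=0$. Otherwise choose $l\notin I(x)$ with $\sys(M_l)$ minimal, so that $q'_x\leq q_x/\sys(M_l)^2$. By the Cauchy--Schwarz inequality and \eqref{e.pointwise}, the integrand is at most
\[\frac1{\sys(M_l)}\Big(\sum_{i\in I(x)}\delta_i^2\Big)^{1/2}\leq\frac{\dhat_l}{\sys(M_l)}\leq\ksys.\qedhere\]
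\end{proof}

\begin{Remark}
Treating each factor separately would only give the bound $\sum_{i\neq k}\delta_i/s_{k,i}(f)$ in (2), which is not sharp for $n\geq 3$. Lemma~\ref{l.linear} replaces this $\ell^1$-norm by the Euclidean norm.
\end{Remark}

\section{The upper bounds}\label{s.upper}

The aim of this section is to prove Theorem~\ref{t.inc} and the upper bound in Theorem~\ref{t.main}. We first show in \S\ref{ss.coding} that the widths of the collars account for all the exponential growth.

\subsection{Counting classes with given widths}\label{ss.coding}
We start by choosing a convenient parametrization of a class.

\begin{Lemma}\label{l.normal}
Let $f$ be an incompressible map dominated by $\vh$, with $\Area(\vh)\leq A$ and $A\geq 2$. After pulling back $f$ and $\vh$ by a diffeomorphism of $\Sigma$, we have $\ell_{h_i}(\gamma)\leq A^C$ for every $i$ and every curve $\gamma$ of $\mu$.
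\end{Lemma}

\begin{proof}
Let $h=\sum_ih_i$, and let $h_0$ be the hyperbolic metric conformal to $h$. By the definition of extremal length and by Maskit's inequality $\Ext(\gamma)\leq\frac12\ell_{h_0}(\gamma)e^{\ell_{h_0}(\gamma)/2}$ \cite{Mask}, every simple curve satisfies
\begin{equation}\label{e.ext}
\ell_h(\gamma)^2\leq A\cdot\Ext(\gamma)\leq\tfrac12A\,\ell_{h_0}(\gamma)\,e^{\ell_{h_0}(\gamma)/2}.
\end{equation}
The map $f\colon(\Sigma,h)\to M$ is $1$-Lipschitz and incompressible, so $\ell_h(\gamma)\geq\min_i\sys(M_i)$. It follows from \eqref{e.ext} that all closed geodesics of $h_0$ have length at least $1/(CA)$, whence $W(h_0)\leq C\log A$.

Apply Lemma~\ref{l.models} to $h_0$, and pull everything back by a diffeomorphism isotopic to the resulting homeomorphism. In each of the finitely many models, the curves of $\mu$ are homotopic to edge loops with a bounded number of edges. Thus $\ell_{h_0}(\gamma)\leq C\log A$ for $\gamma$ in $\mu$. A second application of \eqref{e.ext} yields $\ell_{h_i}(\gamma)\leq\ell_h(\gamma)\leq A^C$.
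\end{proof}

\begin{Proposition}\label{p.coding}
Let $A\geq 2$ and $R\geq 0$. At most $(A+R)^Ce^R$ incompressible classes have a smooth representative dominated by a tuple $\vh$ with
\[\Area(\vh)\leq A\qquad\text{and}\qquad\sum_i\delta_iW(h_i)\leq R.\]
\end{Proposition}

\begin{proof}
For each such class choose $f$ and $\vh$ normalized as in Lemma~\ref{l.normal}. It suffices to bound the number of possible homotopy classes of $f$. For each $i$, Lemma~\ref{l.models} applied to $h_i$ provides a model, with its family $\nu$ and its twist group $T$, and a homeomorphism $\varphi_i$. We record the following data:
\begin{itemize}
\item[(a)] the model, and the widths of the collars of $h_i$ rounded up to integers;
\item[(b)] the coset $\varphi_iT$ in the extended mapping class group;
\item[(c)] the homotopy class of $f_i\circ\varphi_i$.
\end{itemize}
The map $f_i\circ\varphi_i$ kills the cores of the annuli, by Lemma~\ref{l.outside}(1). As $M_i$ is aspherical, its homotopy class is unchanged by precomposition with an element of $T$. The data (b) and (c) therefore determine the homotopy class of $f_i$.

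The widths are at most $R/\delta_i$, so there are at most $(2+R)^C$ possibilities for (a), for all the indices together. We fix one of them, and denote by $W_i\leq W(h_i)+3g-3$ the sum of the rounded widths of $h_i$.

We next count the possibilities for (b). A curve $\gamma$ of $\nu$ is homotopic to a fixed edge loop without crossing edges, so $\ell_{h_i}(\varphi_i\gamma)\leq C$. By the collar theorem, the geodesic representative of $\varphi_i\gamma$ has an embedded neighborhood of radius at least $1/C$. Together with Lemma~\ref{l.normal}, this gives
\[i(\varphi_i\gamma,\mu)\leq C\sum_{\gamma'\in\mu}\ell_{h_i}(\gamma')\leq A^C.\]
By \eqref{e.simple} there are at most $A^C$ possibilities for the ordered family $\varphi_i\nu$. By Lemma~\ref{l.stab} there are then at most $A^C$ possibilities for $\varphi_iT$.

Finally we count the possibilities for (c). Join a base point of $M_i$ to the image under $f_i\circ\varphi_i$ of each vertex of the model, by a path of length at most $\diam M_i$. Every oriented edge then defines an element of $\pi_1(M_i)$. These elements determine the induced homomorphism up to conjugacy, and hence the homotopy class of $f_i\circ\varphi_i$. Since $f_i$ is $1$-Lipschitz for $h_i$, the element associated with the crossing edge of $\Col(\alpha)$ is represented by a loop of length at most $w(\alpha)+C$, and the other elements by loops of length at most $C$. By Theorem~\ref{t.count}(1), there are at most $Ce^{\delta_iW_i}$ possibilities.

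As $\sum_i\delta_iW_i\leq R+C$, multiplying these bounds proves the proposition.
\end{proof}

\begin{Remark}
The quotient by $T$ in (b) matters. A short geodesic of $h_i$ can have length exponentially small in $A$, and exponentially many twists along it then have little effect on the lengths of the curves of $\mu$. These twists do not change the homotopy class of $f_i$.
\end{Remark}

\subsection{Proof of the upper bounds}

\begin{proof}[Proof of Theorem~\ref{t.inc}]
By Proposition~\ref{p.dom}, an incompressible class of area at most $A$ has a representative dominated by a tuple with $\Area(\vh)\leq A+A_0$. By Proposition~\ref{p.width}(1), this tuple satisfies $\sum_i\delta_iW(h_i)\leq\ksys(A+A_0)$. We conclude by Proposition~\ref{p.coding}.
\end{proof}

For injective classes we use the following standard observation.

\begin{Lemma}\label{l.onefactor}
A map $f\colon\Sigma\to M$ is $\pi_1$-injective if and only if some $f_k$ is $\pi_1$-injective.
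\end{Lemma}

\begin{proof}
It is enough to see that two non-trivial normal subgroups of $\Gamma$ intersect non-trivially. Otherwise they commute. Since centralizers of non-trivial elements of $\Gamma$ are cyclic, both subgroups would be cyclic, but $\Gamma$ has no non-trivial cyclic normal subgroup.
\end{proof}

\begin{Proposition}\label{p.upper}
Let $0\leq t\leq\ksys$ and $A\geq 2$. At most $A^Ce^{tA}$ classes of area at most $A$ admit an index $k$ such that $f_k$ is $\pi_1$-injective and $\kappa_k(f)\leq t$.
\end{Proposition}

\begin{proof}
These classes are incompressible. By Propositions~\ref{p.dom} and~\ref{p.width}(2), they satisfy the conditions of Proposition~\ref{p.coding} with $A+A_0$ in place of $A$ and with $R=t(A+A_0)$.
\end{proof}

In view of Lemma~\ref{l.onefactor} and \eqref{e.kappas}, the case $t=\kappa_g$ is the upper bound in Theorem~\ref{t.main}.

\begin{Remark}
The case $t=0$ shows that only polynomially many injective classes have the property that no factor kills a simple curve. This includes the classes all of whose projections are homotopic to coverings of surfaces, in accordance with the polynomial growth in \cite{LMN}.
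\end{Remark}

\section{Surfaces containing a long flat cylinder}\label{s.lower}

In this section we construct enough classes to match the upper bound, and we complete the proofs of the results stated in the introduction. We distinguish classes by means of the conjugacy classes of the subgroups $(f_i)_*(\Gamma)<\pi_1(M_i)$, which do not depend on the parametrization.

\subsection{Two families of subgroups}
We keep the notation $N,X,G,\delta$ of Theorem~\ref{t.count}.

\begin{Lemma}\label{l.subgroups}
There are a non-trivial element $a\in G$ and a point $o\in X$ such that, for all large $L$, as $w$ ranges over the elements of $G$ with $d(o,wo)\leq L$:
\begin{enumerate}
\item the subgroups $\langle w\rangle$ form at least $e^{\delta L}/(CL)$ conjugacy classes;
\item the subgroups $\langle a,waw^{-1}\rangle$ form at least $e^{\delta L}/C$ conjugacy classes.
\end{enumerate}
\end{Lemma}

\begin{proof}
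For any $o$, a closed geodesic of length at most $L-2\diam N$ is represented by an element $w$ with $d(o,wo)\leq L$. A conjugacy class of infinite cyclic subgroups corresponds to two oriented closed geodesics, so (1) follows from Theorem~\ref{t.count}(2).

For (2) we use a standard property of ${\rm CAT}(-1)$ spaces, an instance of the local-to-global principle \cite[Chapter III.H]{BH}. There are constants $c$ and $D_0$ with the following property. Suppose that a piecewise geodesic path makes a right angle at each of its $j$ break points, and that all its segments, except possibly the first and the last, have length at least $D_0$. Then the distance between its endpoints is at least its length minus $cj$.

Choose $a\in G$ of translation length $\ell(a)\geq D_0$, and a point $o$ on its axis $\Lambda$. Let $w\in G$ be such that
\[d:=d(\Lambda,w\Lambda)>\max(4c,\ell(a)).\]
Set $b=waw^{-1}$, and let $\tau$ be the common perpendicular of $\Lambda$ and $w\Lambda$. Consider the Bass--Serre tree of the abstract free product $\langle a\rangle*\langle b\rangle$. We associate the lines $x\Lambda$ and $xw\Lambda$ with the vertices $x\langle a\rangle$ and $x\langle b\rangle$, and the segment $x\tau$ with the edge $x$.

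Two distinct edges at a vertex give segments whose feet on the corresponding line are at distance at least $\ell(a)$. A reduced path of $j$ edges thus yields, between any two points on the lines associated with its ends, a piecewise geodesic as above with at most $2j$ break points. These two lines are therefore at distance at least $j(d-2c)$, which is greater than $d$ if $j\geq 2$. They are at distance exactly $d$ if $j=1$. It follows in particular that an element of the free product that is not conjugate into a factor has translation length greater than $d$ in $X$.

Consequently the elements of $\langle a,b\rangle$ of translation length $\ell(a)$ are the conjugates of $a^{\pm1}$ and $b^{\pm1}$ in this subgroup. Among their axes, the pairs of distinct lines at minimal distance are exactly the $\langle a,b\rangle$-translates of $\{\Lambda,w\Lambda\}$. Hence the conjugacy class of $\langle a,b\rangle$ determines the $G$-orbit of the unordered pair $\{\Lambda,w\Lambda\}$.

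Every $G$-orbit of pairs of translates of $\Lambda$ at distance $d$ contains a pair $(\Lambda,w\Lambda)$. Multiplying $w$ on both sides by powers of $a$, we can arrange that $d(o,wo)\leq d+2\ell(a)$. Assertion (2) now follows from Theorem~\ref{t.count}(3).
\end{proof}

\subsection{The lower bound}
The next proposition completes the proof of Theorem~\ref{t.main}.

\begin{Proposition}\label{p.lower}
If $s:=s_g(M_k)$ is finite, then $N_g(A)\geq C^{-1}A^{1-n}e^{\dhat_kA/s}$ for all large $A$.
\end{Proposition}

\begin{proof}
Choose a $\pi_1$-injective map $u\colon\Sigma\to M_k$ and a simple curve $\alpha$ such that $u(\alpha)$ is homotopic to a closed geodesic $\gamma\colon\R/\Z\to M_k$ of length $s$. Let $U\cong\R/\Z\times[0,1]$ be an annulus around $\alpha$. After a homotopy, we may assume that $u$ is smooth and that $u(\theta,t)=\gamma(\theta)$ on $U$.

For $i\neq k$ let $a_i$ and $o_i$ be given by Lemma~\ref{l.subgroups}, and let $x_i\in M_i$ be the image of $o_i$. Given $w_i\in\pi_1(M_i,x_i)$, let $\sigma_i\colon[0,1]\to M_i$ be the constant speed geodesic loop representing it. Fix a smooth non-decreasing surjection $\chi\colon[0,1]\to[0,1]$ that is constant near each endpoint. We set $f_k=u$ and, for $i\neq k$,
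\[f_i(\theta,t)=\sigma_i(\chi(t))\qquad\text{on }U.\]
We extend $f_i$ to the rest of $\Sigma$ in a way that does not depend on $w_i$.
\begin{itemize}
\item If $\alpha$ is non-separating, we let $f_i$ be constant equal to $x_i$ outside $U$. The image of $(f_i)_*$ is then $\langle w_i\rangle$.
\item If $\alpha$ is separating, each component of $\Sigma\setminus U$ has positive genus. It therefore has a smooth $\pi_1$-surjective map to the circle that sends a neighborhood of its boundary to the base point. We compose this map with a fixed smooth loop representing $a_i$. The image of $(f_i)_*$ is then $\langle a_i,w_ia_iw_i^{-1}\rangle$.
\end{itemize}
In both cases $f$ is smooth, and it is $\pi_1$-injective because $f_k$ is. On $U$ it parametrizes the product of $\gamma$ with the geodesic $(\sigma_i)_{i\neq k}$. Its area is thus
\[A_1+s\Big(\sum_{i\neq k}\length(\sigma_i)^2\Big)^{1/2},\]
where $A_1$ does not depend on the $w_i$.

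Let $R=(A-A_1)/s$ and $L_i=\delta_iR/\dhat_k$, so that $\sum_{i\neq k}L_i^2=R^2$. If $d(o_i,w_io_i)\leq L_i$ for every $i\neq k$, then $f$ has area at most $A$. By Lemma~\ref{l.subgroups}, the number of distinct classes that we obtain is at least
\[\prod_{i\neq k}\frac{e^{\delta_iL_i}}{CL_i}\geq C^{-1}A^{1-n}e^{\dhat_kR}.\]
Since $\dhat_kR=\dhat_kA/s-O(1)$, this is the required bound.
\end{proof}

\subsection{Typical classes and products of surfaces}

\begin{proof}[Proof of Theorem~\ref{t.typical}]
Let $f$ be an injective class, and choose $k$ such that $f_k$ is $\pi_1$-injective. The lengths of closed geodesics of $M_k$ form a closed discrete set. Hence there is $\eta_0>0$, independent of $f$ and $k$, such that each $s_{k,i}(f)$ is either equal to $s_g(M_k)$ or at least $s_g(M_k)+\eta_0$.

Suppose that the conclusion of the theorem fails for $f$. Then either $\dhat_k/s_g(M_k)<\kappa_g$, or $s_{k,i}(f)\geq s_g(M_k)+\eta_0$ for some $i\neq k$. By Definition~\ref{d.kappa}, in both cases $\kappa_k(f)\leq\kappa_g-2\eta$, for some $\eta\in(0,\kappa_g/2)$ independent of $f$. By Proposition~\ref{p.upper}, at most $A^Ce^{(\kappa_g-2\eta)A}$ such classes have area at most $A$. It remains to divide by the lower bound of Theorem~\ref{t.main}.
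\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.surfaces}]
A $\pi_1$-injective map $\Sigma\to S_k$ is homotopic to a covering, so it can exist only if $k\in K$. With Lemma~\ref{l.onefactor} this proves the first assertion.

Let $k\in K$ and $d=(g-1)/(g_k-1)$. A shortest closed geodesic $\gamma$ of $S_k$ is simple. Choose a surjection $\pi_1(S_k)\to\Z$ that vanishes on $\gamma$, and reduce it modulo $d$. The associated covering has genus $g$, and $\gamma$ lifts to it as a simple closed curve. Therefore $s_g(S_k)=\sys(S_k)$. All the entropies are equal to $1$, so $\dhat_k=\sqrt{n-1}$, and the formula for $N_g$ follows from Theorem~\ref{t.main}.

If $K$ contains the index of a factor of smallest systole, then $\kappa_g=\ksys$. Since $N_g\leq\Ninc_g$, the last assertion follows from Theorem~\ref{t.inc}.
\end{proof}

\begin{Example}
Let $S$ be a closed oriented hyperbolic surface of genus $2$. For every $g\geq 2$, the number of conjugacy classes of genus $g$ surface subgroups of $\pi_1(S\times S)$ of area at most $A$ is $e^{A/\sys(S)}$ up to polynomial factors. The rate does not depend on the genus. By Theorem~\ref{t.typical}, in almost every class one projection is homotopic to a covering, while the other kills a lift of a shortest closed geodesic of $S$.
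\end{Example}

\end{document}
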